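\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.5\parindent}

\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Si{\mathbb{S}}
\def\OO{\mathcal{O}}
\def\F{\mathsf{F}}
\def\D{\mathsf{D}}
\def\cl{\mathfrak{c}}
\def\op{\mathfrak{o}}
\def\Sh{\mathrm{Sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A transfer theorem for constructive locale theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many theorems of general topology have localic versions which hold in every topos, while others do not. We give a classical criterion which tells the two kinds apart.

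It applies to implications about finite diagrams of locales, formulated with finite limits, exponentials, embeddings, open and proper maps, and local compactness. Such a statement holds in every topos with a natural numbers object if and only if some algorithm realises it for quasi-Polish spaces, provably in classical higher-order arithmetic. It follows that countability assumptions, dependent choice, Markov's principle and Brouwer's axioms can be eliminated from intuitionistic proofs of these statements.

As an application, we prove Pontryagin duality for all locally compact abelian localic groups in a topos, without assuming overtness or separation. The duality exchanges open and proper homomorphisms, and therefore also overt and Hausdorff groups.
\end{abstract}
\maketitle

\section{Introduction}

When spaces are replaced by locales, a large part of general topology can be developed without excluded middle or choice, and can then be interpreted in any topos. The Kuratowski--Mr\'owka theorem is a typical instance. Vermeulen \cite{Vermeulen} gave a constructive proof of its localic form, and Arrieta \cite{Arrieta} has recently found a dual theorem in which fitted sublocales take the place of closed ones. Results of this kind are usually obtained one at a time, and the constructive proof may be much harder than the classical one. Moreover, some classical facts do not survive: for example, it is no longer true that every locale is overt. One would like to know, in classical terms, which theorems do survive.

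There is a well-known necessary condition. A constructive proof yields an algorithm by realizability, and so the theorem must hold in computable topology \cite{Bauer,Pauly,Weihrauch}. For point-set topology this condition is far from sufficient. The Heine--Borel theorem is computably true, but it fails for the set of real numbers in some toposes. In addition, computable topology treats only spaces described by countably many data, and it uses classical logic to verify its algorithms.

We show that for locales the condition is sufficient. A \emph{localic statement} says that every finite diagram of locales with certain properties has a further property. The diagram may involve finite limits, exponentials and standard locales such as the reals. The properties include openness, properness and local compactness, and hence also overtness, compactness, discreteness and the strong Hausdorff property. Our main result, Corollary~\ref{main}, states that \emph{a localic statement holds for all locales in all toposes if and only if it is realised for quasi-Polish spaces by an algorithm whose correctness is classically provable}. Both conditions are also equivalent to provability, for countably presented locales, in Brouwer's intuitionistic analysis with Markov's principle.

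The proof combines several known devices. Joyal and Tierney \cite{JT} showed that every set becomes countable after an open surjection, and Henry \cite{Henry} used this together with descent to study metric locales. Checking a property in Boolean extensions goes back to Barr \cite{Barr}. We use the choice-free form of this method on which \cite{Arrieta} is based, and we recover the harder implication of that paper in Remark~\ref{rem.fitted}. The relation between bar induction and spatiality is due to Fourman and Grayson \cite{FG}; see also \cite{Fourman}. Countably presented locales correspond classically to quasi-Polish spaces \cite{deBrecht,Heckmann}, and Chen \cite{Chen} has developed this into a broad analogy. The closest equivalences we know of are Taylor's description of computably based locally compact spaces \cite{Taylor} and the comparison of intuitionistic and uniform provability in weak systems of arithmetic \cite{Fujiwara}. Neither concerns arbitrary locales in a topos.

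Our application is to the parallel between open and closed notions, which motivates \cite{Arrieta}. For abelian groups we show that it comes from an actual duality of categories. By Theorem~\ref{pontryagin}, the category of locally compact abelian localic groups in any topos is self-dual, and a homomorphism is open exactly when its dual is proper. Earlier versions of Pontryagin duality include Bishop's for metric groups \cite{Bishop}, which uses countable choice, versions for group bundles \cite{Goehle,AHK}, and computable versions for certain classes of Polish groups \cite{LMN}. In all of them the groups are both overt and Hausdorff. We assume neither property, and the two turn out to be dual to each other.

Section~\ref{s.prelim} collects what we need from logic and locale theory. Localic statements and their computational reading are defined in Section~\ref{s.codes}, and Section~\ref{s.classical} compares this reading with the usual notions of computable topology. The two implications of the main result are proved in Sections~\ref{s.forward} and~\ref{s.converse}. Section~\ref{s.groups} is devoted to abelian groups.

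Classical logic is used in Sections~\ref{s.classical} and~\ref{s.groups} to verify algorithms. Elsewhere we argue constructively unless another theory is named.

\section{Preliminaries}\label{s.prelim}

\subsection{General remarks}
By a topos we mean an elementary topos with a natural numbers object. We write $\mathsf I$ for intuitionistic higher-order arithmetic. Its theorems are the sentences true in the free topos \cite{LS}. We also use two extensions of it.
\begin{itemize}
\item $\mathsf C$ is $\mathsf I$ with excluded middle. Its theorems hold in every Boolean topos.
\item $\mathsf B$ is $\mathsf I$ with dependent choice on $\N^\N$, induction over decidable bars, Brouwer's continuity principle and Markov's principle.
\end{itemize}
A formula is \emph{almost negative} if it is built from formulas $\exists n\,\theta$, with $\theta$ primitive recursive, by conjunction, implication and universal quantification over $\N$ and $\N^\N$.

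\begin{theorem}[Function realizability]\label{kleene}
Let $A,B,A',B'$ be almost negative, let $p,q,c$ range over $\N^\N$, and suppose that $\mathsf B$ proves
\[\forall p\,\bigl(A\to\exists q\,(B\wedge\forall c\,(A'\to\exists n\,B'))\bigr).\]
Then there are oracle machines which, provably in $\mathsf C$, compute such a $q$ from every $p$ satisfying $A$, and such an $n$ from $p$ and every $c$ satisfying $A'$.
\end{theorem}

This is the soundness of Kleene's function realizability with recursive realizers, together with the fact that almost negative formulas are self-realizing; see \cite{KV} and \cite[Section~3.3]{Troelstra}. Power types are interpreted as in the Kleene--Vesley topos \cite[Section~4.5]{vanOosten}. For any given proof, the interpretation is carried out within $\mathsf C$.

\subsection{Locale theory}
Our general reference is \cite[Part~C]{elephant}. We write $\OO(X)$ for the frame of a locale $X$, $\op(a)$ and $\cl(a)$ for open and closed sublocales, and $a\oplus b$ for the basic opens of a product $X\times Y$. The trivial locale is $\mathsf O$ and the Sierpi\'nski locale is $\Si$. A set is identified with its discrete locale.

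A map $f$ is \emph{open} if $f^*$ has a left adjoint $f_!$ satisfying the Frobenius identity. It is \emph{proper} if the right adjoint $f_*$ preserves directed joins and satisfies the dual identity. A locale is \emph{locally compact} if its frame is a continuous lattice or, equivalently, if it is exponentiable \cite{Hyland}. A \emph{basic assertion} is one of the following:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} two parallel maps are equal;
\item\label{A2} a map is an embedding;
\item\label{A3} a map is open, or is an open surjection;
\item\label{A4} a map is proper, or is a proper surjection;
\item\label{A5} a locale is locally compact.
\end{enumerate}

\subsubsection*{Operators}
An \emph{operator} is a function $\varphi\colon\OO(X)\to\OO(Y)$ preserving directed joins. Vickers and Townsend \cite{VT} showed that it extends to functions $\OO(Z\times X)\to\OO(Z\times Y)$, naturally in $Z$ and compatibly with composition, by
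\begin{equation}\label{extend}
\textstyle\bigvee_i z_i\oplus a_i\ \longmapsto\ \bigvee_F\bigl(\bigwedge_{i\in F}z_i\bigr)\oplus\varphi\bigl(\bigvee_{i\in F}a_i\bigr),
\end{equation}
where $F$ ranges over Kuratowski-finite sets of indices.

\begin{lemma}\label{witness}
Let $f\colon X\to Y$ be a map and $(b_i)_{i\in I}$ a base of $X$.
\begin{enumerate}
\item $f$ is open if and only if some operator satisfies $a\le f^*\varphi(a)$ and $\varphi(a\wedge f^*b)=\varphi(a)\wedge b$. It is then surjective if and only if $\varphi(1)=1$.
\item $f$ is proper if and only if some operator satisfies $f^*\varphi(a)\le a$ and $\varphi(a\vee f^*b)=\varphi(a)\vee b$. It is then surjective if and only if $\varphi(0)=0$.
\item $X$ is locally compact if and only if some operator $\varphi\colon\OO(X)\to\mathcal P(I)$ satisfies $a=\bigvee_{i\in\varphi(a)}b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in (1) and (2) force $\varphi$ to be the left or the right adjoint of $f^*$, respectively, so they restate the definitions. In (3), $i\in\varphi(a)$ implies $b_i\ll a$. Conversely, if the frame is continuous, then $a\mapsto\{i\mid b_i\ll a\}$ is an operator by interpolation.
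\end{proof}

We call such an operator a \emph{witness} of the assertion.

\subsubsection*{Extensions}
Locales in the topos $\Sh(W)$ of sheaves on a locale $W$ are locales over $W$. The base change $X\mapsto W\times X$ preserves finite limits, coproducts, exponentials and basic assertions. It acts on presentations by inverse image \cite[Corollary~5.4]{Vickers}. We call $\Sh(W)$ an \emph{open extension} if $W\to1$ is an open surjection, and a \emph{Boolean extension} if $\OO(W)$ is Boolean. Open extensions compose, and Boolean extensions are Boolean toposes.

\begin{lemma}[{cf.\ \cite[V.3]{JT}}]\label{countable}
For every set $A$ there is an open extension containing a surjection $\N\to1+A$.
\end{lemma}

\begin{proof}
Let $W$ be the locale of such surjections. It is presented by the poset of finite sequences in $1+A$, where for each $a\in 1+A$ a sequence is covered by its proper extensions containing $a$. All covers are inhabited, so $W$ is positive and overt.
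\end{proof}

\begin{lemma}\label{descent}
A basic assertion which holds in an open extension holds in the base.
\end{lemma}

\begin{proof}
For \ref{A1}, use that $W\times X\to X$ is an epimorphism. For the other cases, let $\exists\colon\OO(W\times X)\to\OO(X)$ be the direct image along the projection. It preserves joins, is natural in $X$, and satisfies $\exists(c\wedge(1\oplus a))=\exists(c)\wedge a$ and $\exists(1\oplus a)=a$. If $1\oplus a=(1\times f)^*b$, then $a=f^*\exists(b)$, which settles \ref{A2}. Finally, let $\varphi$ be a witness in the extension, where in case \ref{A5} we use the base indexed by the original frame. The listed properties of $\exists$ show that $a\mapsto\exists\varphi(1\oplus a)$ is a witness in the base.
\end{proof}

\begin{lemma}\label{boolean}
Let $a_i,b_i\in\OO(X_i)$ for $i\in\N$. If the inequalities $a_i\le b_i$ hold in every Boolean extension, then they hold in the base.
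\end{lemma}

\begin{proof}
They say that $Z=\coprod_i\op(a_i)\cap\cl(b_i)$ is trivial. Let $B$ be the Booleanization of $Z$. By assumption $B\times Z=\mathsf O$. Since $B$ maps to $B\times Z$, it is trivial, and since it is dense in $Z$, so is $Z$.
\end{proof}

\section{Codes and localic statements}\label{s.codes}

\subsection{Codes and certificates}
A sequence $p\in\N^\N$ \emph{enumerates} the set $\{n\mid\exists k\ p(k)=n+1\}$, its zero entries being regarded as blank. The frame of $\Si^\N$ is free on generators $[n]$. Let $\F$ be the set of finite subsets of $\N$, read as meets of generators, and let $\D$ be the set of finite subsets of $\F$, read as joins. Thus $\F$ is a base, and $\D$ represents the free distributive lattice on $\N$.
\begin{itemize}
\item A \emph{code of an open} is an enumeration $c$ of a subset of $\F$, and it stands for the join of that subset. We write $c^n\in\D$ for the part listed in the first $n$ entries.
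\item A \emph{code of a locale} is a sequence of axioms $s_k\le c_k$, where $s_k\in\F$ and $c_k$ is a code of an open. It presents a sublocale of $\Si^\N$.
\item A \emph{code of a map} $f\colon X\to Y$ between coded locales is a sequence of codes for the opens $f^*[n]$. It is \emph{correct} if it turns the axioms of $Y$ into inequalities true in $X$.
\item A \emph{code of an operator} is a table of codes for the opens $\varphi(u)$, $u\in\D$. It is \emph{correct} if it is monotone and satisfies
\[\textstyle\varphi\bigl((s_k\wedge u)\vee v\bigr)\le\bigvee_n\varphi\bigl((s_k\wedge c_k^n\wedge u)\vee v\bigr)\]
for all axioms of the domain and all $u,v\in\D$.
\end{itemize}
The double coverage theorem \cite{VT} says that a frame presented over a distributive lattice by directed-join relations, stable under finite meets and joins, is presented as a dcpo by the underlying poset and the same relations. Hence the correct tables are exactly those which extend to operators.

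A \emph{certificate} for one of \ref{A3}--\ref{A5} is a code of a witness, where for \ref{A5} we use the base $\F$. A certificate for \ref{A2} is a family of coded opens $b_s$ with $f^*b_s=s$ for $s\in\F$. The certificate for \ref{A1} is empty, and it is correct when the maps are equal.

By an \emph{inclusion} we mean an inequality between coded opens of a coded locale. The identities of Lemma~\ref{witness} need only be checked on $\D$. Therefore \emph{the correctness of any code or certificate is a sequence of inclusions}.

\begin{lemma}\label{constructions}
Codes for composites, for finite limits, and for exponentials $Y^X$ with $X$ certified to be locally compact, are obtained primitive recursively from the data. The same holds for the structure maps and the induced maps.
\end{lemma}

\begin{proof}
Composites are given by substitution, products by juxtaposing presentations, and equalisers by adding axioms.

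Let $\varphi$ witness the local compactness of $X$. By \eqref{extend}, $\OO(Z\times X)$ is a retract of $\OO(Z\times\F)$, the set of maps $Z\to\Si^\F$, naturally in $Z$. The idempotent is induced by the coded map $\varepsilon\colon\Si^\F\to\Si^\F$, $A\mapsto\varphi(\bigvee A)$. A map $g\colon Z\times X\to Y$ is a sequence of opens $g^*[n]$ satisfying the axioms of $Y$. Substitute $\bigvee A_n$ for $[n]$ in the two sides of the $k$th axiom and expand by distributivity. This gives coded maps $l_k,r_k\colon(\Si^\F)^\N\to\Si^\F$. Then $Y^X$ is the sublocale of $(\Si^\F)^\N$ defined by $\varepsilon A_n=A_n$ and $\varepsilon l_k\le\varepsilon r_k$, which is coded. Evaluation is given by $g^*[n]=\bigvee A_n$. Transposes are given by $A_n=\varphi(g^*[n])$, computed by \eqref{extend}.
\end{proof}

The next lemma is a form of the spatiality theorem of \cite{FG}.

\begin{lemma}\label{bars}
There is an almost negative formula $\beta(\sigma)$, of the form $\forall\alpha\,\exists n\,\theta$, with the following properties for every sequence $\sigma$ of inclusions.
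\begin{enumerate}
\item Provably in $\mathsf B$ and in $\mathsf C$, the inclusions hold if and only if $\beta(\sigma)$.
\item Provably in $\mathsf C$, they hold on points if and only if $\beta(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inclusion $a\le b$ says that every $s$ listed in $a$ is zero in the coded locale $\cl(b)$. So it suffices to treat, uniformly, a condition ``$s=0$ in $X$''. Fix a sequence $k(n)$ taking every value infinitely often. The \emph{run} of $\alpha\in\N^\N$ starts with the finite set $t_0=s$ and continues as follows. If $s_{k(n)}\not\subseteq t_n$, then $t_{n+1}=t_n$. Otherwise we inspect entry $\alpha(n)$ of $c_{k(n)}$. If it is blank the run stops, and if it is $t$ then $t_{n+1}=t_n\cup t$. Let $\beta$ say that every run stops.

(1) Let $q$ be the truth value of ``the run of $\alpha$ stops''. The assignment $[m]\mapsto q\vee(\exists n\ m\in t_n)$ respects the axioms. It therefore defines a homomorphism from $\OO(X)$ to the frame of truth values above $q$, and this sends $s$ to the top. If $s=0$, it follows that $q$ is true.

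Conversely, assume $\beta$. Consider the following property of a sequence of length $n$: its run has stopped, or $t_n=0$ in $X$. By the axiom with index $k(n)$, a sequence has this property if all its immediate extensions do. Induction over decidable bars, which is also a theorem of $\mathsf C$, gives $s=0$.

(2) A run which does not stop yields the point $\bigcup_nt_n$ of $s$. A point of $s$ yields such a run, by always choosing the first entry that the point satisfies.
\end{proof}

\subsection{Localic statements}

\begin{definition}\label{def.statement}
A \emph{localic statement} $\Phi$ is a finite list of steps followed by a basic assertion, its \emph{conclusion}. Each step does one of the following:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} it introduces an arbitrary locale, or an arbitrary map between earlier locales;
\item\label{S2} it assumes a basic assertion about earlier items;
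\item\label{S3} it introduces a locale or map with a fixed primitive recursive code, or applies a construction of Lemma~\ref{constructions} to earlier items. An exponent must have been assumed locally compact.
\end{enumerate}
A \emph{model} in a topos is a choice of locales and maps which complies with all the steps. We say that $\Phi$ is \emph{valid} if its conclusion holds for every model in every topos.
\end{definition}

\begin{remarks}
\begin{enumerate}
\item A locale is overt or compact when its map to $1$ is open or proper, respectively. It is strongly Hausdorff when its diagonal is proper. It is discrete when it is overt and its diagonal is open \cite{JT}, and the Kuratowski-finite sets are the compact discrete locales. So all these notions may occur in localic statements. So may algebraic structures, open and closed sublocales, and constants such as $\N$, $\Si$ and $\mathbb R$ with their usual operations.
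\item An isomorphism is an embedding which is an open surjection. The existence and uniqueness of a solution can thus be expressed by saying that a projection is an isomorphism.
\item A hypothesis may not quantify over further locales, and fittedness is not a basic assertion. See, however, Remark~\ref{rem.fitted}.
\end{enumerate}
\end{remarks}

An \emph{input} for $\Phi$ is a sequence $p\in\N^\N$ consisting of a code for each step \ref{S1} and a certificate for each step \ref{S2}. Lemma~\ref{constructions} then supplies codes for the remaining items. The input is \emph{correct} if all these codes and certificates are. This is a sequence of inclusions, primitive recursive in $p$, and a correct input determines a model.

\begin{definition}\label{def.computable}
A localic statement $\Phi$ is \emph{provably computable} if there is an oracle machine which, provably in $\mathsf C$, enumerates a correct certificate for the conclusion from every correct input. The \emph{countable case} of $\Phi$ is the sentence which says that the conclusion holds for every correct input.
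\end{definition}

\begin{remark}\label{rem.dc}
By Lemma~\ref{bars}, the correctness of a machine is a $\Pi^1_2$ sentence. Dependent choice is conservative over classical second-order arithmetic for such sentences \cite[Section~VII.6]{Simpson}. We may therefore verify machines in second-order arithmetic with dependent choice, where ordinary separable analysis is available.
\end{remark}

\section{What certificates mean classically}\label{s.classical}

In this section we work in $\mathsf C$. By Lemma~\ref{bars}, a coded locale is spatial. Its points form a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\N)$, and the spaces which arise are the quasi-Polish spaces \cite{deBrecht,Heckmann}. All procedures below may use the given data as an oracle.

A \emph{name} of a point is an enumeration of it. A set is \emph{semidecidable} if some procedure halts exactly on the names of its points. Coded opens are semidecidable. Conversely, one obtains a code from a procedure by listing the finite sets for which it halts on some finite enumeration. By the proof of Lemma~\ref{constructions}, names of points of $Y^X$ and codes of maps $X\to Y$ can be computed from each other.

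A \emph{test for $(A,B)$} is a procedure which runs on codes of opens $U$, halts whenever $B\subseteq U$, and halts only if $A\subseteq U$. When it halts, the finite part of the code that it has read already covers $A$. So a set $K$ with a test for $(K,K)$ is compact, and to \emph{give} or \emph{compute} a compact set means to supply such a test. A \emph{pair} $(V,K)$ consists of a coded open $V$ and a given compact set $K\supseteq V$.

We use the following standard facts \cite{Pauly}. Semidecidability is preserved by universal quantification over given compact sets, and by existential quantification over $\N$ or the circle. One can compute finite unions, finite products and coded images of given compact sets, as well as their intersections with complements of coded opens.

\begin{proposition}\label{meaning}
In each of the following cases, a certificate and the data described can be computed from each other.
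\begin{enumerate}
\item\label{m1} Openness of $f$: a procedure computing the open $f(U)$ from an open $U$.
\item\label{m2} Properness of $f$: a procedure computing the compact set $f^{-1}(y)$ from $y$.
\item\label{m3} Local compactness: for each $t\in\F$, an enumerated cover of $t$ by opens $V$, each with a test for $(V,t)$.
\item\label{m4} Local compactness: an enumerated family of pairs such that every open $U$ is the union of those $V$ for which $K\subseteq U$.
\end{enumerate}
In \ref{m1} and \ref{m2}, the certificate is one for a surjection exactly when $f$ is onto.
\end{proposition}

The data in \ref{m4} are essentially Pauly's effective relatively compact systems \cite{PaulyLC}.

\begin{proof}
Open and proper maps satisfy the Beck--Chevalley condition, and the fibres are coded and hence spatial. So the witnesses are $U\mapsto f(U)$ and $U\mapsto\{y\mid f^{-1}(y)\subseteq U\}$. Conversely, these formulas define witnesses as soon as their values are open and, in the second case, the fibres are compact. This proves \ref{m1}, \ref{m2} and the last claim.

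A witness $\varphi$ of local compactness gives \ref{m3}: cover $t$ by the elements $s\in\varphi(t)$, and test whether $s\in\varphi(U)$. The data in \ref{m4} give a witness: let $\varphi(U)$ consist of the elements of $\F$ listed in those $V$ for which $K\subseteq U$.

It remains to pass from \ref{m3} to \ref{m4}. Tests can be combined over finite unions. Suppose that we have a test for $(V,v)$ with $v\in\D$. Applying \ref{m3} twice, we cover $v$ by opens $w$ with tests for $(w,w')$ and $(w',v)$, where $w'\in\D$. Run the given test on this cover, and let $v'$ be the union of the finitely many $w'$ involved when it halts. We then have tests for $(V,v')$ and $(v',v)$.

Starting from a test for $(V,t)$ and iterating, we obtain $t=v_0\gg v_1\gg\cdots$, all containing $V$, with tests for $(v_{n+1},v_n)$. By the Hofmann--Mislove theorem, $K=\bigcap_nv_n$ is compact, and an open contains $K$ if and only if it contains some $v_n$. This happens if and only if one of the tests halts. Hence $(V,K)$ is a pair with $K\subseteq t$.
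\end{proof}

\section{Computability implies constructive validity}\label{s.forward}

\begin{lemma}\label{coding}
In a suitable open extension, any given model of a localic statement is isomorphic to the model determined by a correct input.
\end{lemma}

\begin{proof}
We follow the steps of the statement. Open extensions compose, and they preserve the model and the codes found so far. So it suffices to treat a single step.

Let $X$ be a locale. After applying Lemma~\ref{countable} to $\OO(X)$, the frame is generated by a sequence, and so $X$ is a sublocale of $\Si^\N$. It is presented by the set of all axioms $s\le\bigvee A$, with $s\in\F$ and $A\subseteq\F$, which hold in it. After applying the lemma to that set, $X$ is presented by a sequence of axioms $s_k\le\bigvee A_k$. A third application enumerates $\{(k,t)\mid t\in A_k\}$, and now $X$ is coded.

Next, any sequence of opens $a_k$ of a coded locale becomes coded once we enumerate $\{(k,t)\mid t\le a_k\}$. This provides codes for maps, codes for the witnesses given by Lemma~\ref{witness}, and the certificate $(f_*s)_{s\in\F}$ of an embedding. Steps \ref{S3} are covered by Lemma~\ref{constructions}.
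\end{proof}

\begin{theorem}\label{forward}
Every provably computable localic statement is valid.
\end{theorem}

\begin{proof}
Take a model in any topos. By Lemmas~\ref{coding} and~\ref{descent}, we may assume that it is determined by a correct input $p$. Let $q$ be the sequence which records what the machine prints at each step when it is run on $p$. This is primitive recursive in $p$, so no termination proof is needed to define it, and its construction commutes with base change.

The correctness of $q$ as a certificate is a sequence of inclusions. In every Boolean extension $p$ is still correct and the theorems of $\mathsf C$ hold, so these inclusions hold there. By Lemma~\ref{boolean} they hold in the base. Thus the conclusion has a correct certificate, and it is true.
\end{proof}

For surjectivity no algorithm is needed at all.

\begin{proposition}\label{surjective}
A coded map $f\colon X\to Y$ which is onto on points in every Boolean extension is a pullback-stable surjection.
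\end{proposition}

\begin{proof}
Take a map $Z\to Y$ and opens $a,b$ of $Z$ such that $a\le b$ holds after pulling back to $Z\times_YX$. Let $B$ be the Booleanization of $\op(a)\cap\cl(b)$, so that $B\times_YX=\mathsf O$. In $\Sh(B)$, the map $B\to Y$ is a point with trivial fibre. By assumption this fibre has a point. Hence $B=\mathsf O$, and $a\le b$.
\end{proof}

\begin{remark}\label{rem.fitted}
This gives a short proof of \cite[Theorem~5.3]{Arrieta}. Let $L$ be overt, and suppose that the locale $\Delta_L$ of pairwise disjoint sequences of positive opens is trivial. The claim is that $\pi\colon L\times M\to M$ maps each $S=\bigcap_{i\in I}\op(D_i)$ onto the fitted sublocale $R=\bigcap_F\op(\pi_!\bigwedge_{i\in F}D_i)$, where $F$ ranges over the Kuratowski-finite subsets of $I$.

Surjectivity descends from open extensions. As in Lemma~\ref{coding}, we may thus assume that all these data are coded, with the basic opens of $L$ coming from the original frame. Now pass to a Boolean extension. There $L$ has no disjoint sequence of nonempty basic opens, since this would be a point of the base change of $\Delta_L$ \cite[Lemma~7.1]{Arrieta}. So $L$ has finitely many irreducible components, and their generic points form a finite dense set. Over a point of $R$, the sections of the $D_i$ have the finite intersection property. One of the generic points therefore lies in all of them, and Proposition~\ref{surjective} applies.
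\end{remark}

\section{The converse implication}\label{s.converse}

\begin{lemma}\label{lindelof}
The following is provable in $\mathsf B$. If a coded open of a coded locale is covered by a family $(a_i)_{i\in I}$ with $I\subseteq\N$, then it is covered by an enumerated subfamily.
\end{lemma}

\begin{proof}
Let $J$ be the set of those $t\in\F$ which are covered by an enumerated subfamily. It is closed under supersets and contains every $t$ below some $a_i$. If $s_k\subseteq t$, and $t\cup r\in J$ for every $r$ listed in $c_k$, then $t\in J$ by countable choice. The subsets of $\F$ with these two closure properties are the elements of the presented frame. Hence $J$ contains every $t\le\bigvee_ia_i$. Another use of countable choice finishes the proof.
\end{proof}

\begin{theorem}\label{converse}
If $\mathsf B$ proves the countable case of a localic statement, then the statement is provably computable.
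\end{theorem}

\begin{proof}
By Lemma~\ref{bars}, sequences of inclusions are expressed by almost negative formulas, with the same meaning in $\mathsf B$ and in $\mathsf C$. In particular this applies to the correctness of inputs and certificates. For each kind of conclusion, we derive in $\mathsf B$ a consequence to which Theorem~\ref{kleene} applies.

An equality of maps is itself a sequence of inclusions. If $f$ is an embedding, then each $s\in\F$ is the join of the opens $f^*t$ with $t\in\F$ and $f^*t\le s$. By Lemma~\ref{lindelof}, $s=f^*b_s$ for a coded $b_s$. If $f$ is open, then each $u\in\D$ is covered by the opens $f^*t$ with $t\le f_!u$. So there is a coded $b\le f_!u$ with $u\le f^*b$, and then $b=f_!u$. In these cases countable choice shows that a correct certificate exists, and Theorem~\ref{kleene} computes one.

For the other two cases we need an observation. Suppose that a procedure, on every code $c$ of an open containing $B$, returns an $n$ with $A\subseteq c^n$. Then it is a test for $(A,B)$. Indeed, suppose that it returns $n$ on an arbitrary $c$. We can alter $c$, beyond $n$ and beyond the part read, so that it lists the whole space. The output is unchanged, and so $A\subseteq c^n$.

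Let the conclusion be that $f$ is proper. Then $\mathsf B$ proves that the coded fibre $X_y$ is compact for every name $y$ of a point. In particular, for every code $c$ covering $X_y$ there is an $n$ such that $c^n$ covers $X_y$. Being a name of a point is almost negative. So Theorem~\ref{kleene} and the observation give the data of Proposition~\ref{meaning}\,\ref{m2}. For a proper surjection, $\mathsf B$ also proves the almost negative assertion that no $X_y$ is trivial. Hence $\mathsf C$ proves that $f$ is onto.

Finally, let the conclusion be that $X$ is locally compact. By Lemma~\ref{lindelof}, there is a table which lists, for each $t\in\F$, a cover of $t$ by elements $s\ll t$. For every listed $s$ and every code $c$ covering $t$, there is an $n$ with $s\le c^n$. Theorem~\ref{kleene} and the observation now give the data of Proposition~\ref{meaning}\,\ref{m3}.
\end{proof}

The two theorems together yield our main result.

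\begin{corollary}[Transfer theorem]\label{main}
The following are equivalent for a localic statement $\Phi$:
\begin{enumerate}
\item $\Phi$ holds for all locales in every topos;
\item the countable case of $\Phi$ is provable in $\mathsf B$;
\item $\Phi$ is provably computable.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (1)$\Rightarrow$(2) remains. Apply $\Phi$ in the slice of the free topos over the object of correct inputs. This shows that the countable case is true in the free topos, and so it is provable in $\mathsf I$.
\end{proof}

\begin{remark}
Classical truth cannot replace computability. For instance, no machine can enumerate the nonempty basic opens of a space from its code, because an axiom which makes the space empty may appear arbitrarily late. This is the computational form of the fact that not every locale is overt.
\end{remark}

\section{The case of abelian groups}\label{s.groups}

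Let $\T=\mathbb R/\mathbb Z$ be the localic circle group. For a locally compact abelian localic group $G$, let $\widehat G\subseteq\T^G$ be the locale of homomorphisms. It is an equaliser of two maps $\T^G\to(\T^G)^G$, and a group under pointwise addition. A homomorphism $f\colon G\to H$ induces $\widehat f\colon\widehat H\to\widehat G$. If $\widehat G$ is locally compact, evaluation gives a homomorphism $\eta_G$ from $G$ to the dual of $\widehat G$.

\begin{theorem}\label{pontryagin}
Let $G$ and $H$ be locally compact abelian localic groups in a topos. Then $\widehat G$ is locally compact and $\eta_G$ is an isomorphism. A homomorphism $f\colon G\to H$ is open if and only if $\widehat f$ is proper.
\end{theorem}

The theorem consists of localic statements, so it suffices to give algorithms. Until its proof is complete we therefore argue classically, with coded groups that are certified to be locally compact. These are second countable locally compact Hausdorff groups. By Remark~\ref{rem.dc} we may use their standard theory \cite{HR}, including classical duality. The difficulty is that we can semidecide neither that an open set is nonempty nor that two points differ.

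\subsection{Graphs of characters}
Put $e(z)=e^{2\pi iz}$ and $|z|=|e(z)-1|$ for $z\in\T$. For a subset $S$ of a group, $mS$ is the $m$-fold sum $S+\dots+S$. Let $\Gamma_\chi\subseteq G\times\T$ be the graph of a character $\chi$. For $U\subseteq G\times\T$ and $0<\delta\le1$, put
\[W_U=\{\chi\in\widehat G\mid\Gamma_\chi\cap U=\varnothing\},\qquad J_\delta=\{(0,z)\mid |z|\ge\delta\}.\]
Suppose that a subgroup of $G\times\T$ misses an open set containing $J_1$. Then its closure meets $\{0\}\times\T$ trivially, so it is the graph of a character of a closed subgroup of $G$. Such characters extend to $G$, and hence
\begin{equation}\label{ext}
\text{a subgroup which misses an open set containing $J_1$ lies in some $\Gamma_\chi$.}
\end{equation}
We need a quantitative form of \eqref{ext}. Its proof uses almost invariant sets and Plancherel's theorem, in the manner of Bogolyubov and F{\o}lner.

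\begin{lemma}\label{kronecker}
From $N\ge1$ and a rational $0<\delta\le1$ one can compute a number $m=m(N,\delta)$ with the following property, for every $G$. Let $S$ be a symmetric open neighbourhood of $0$ in $G\times\T$. Suppose that its projection $P\subseteq G$ is relatively compact and that $2P$ is covered by $N$ translates of $P$. Then every subgroup $\Lambda$ which misses $mS+J_\delta$ lies in the graph of a character $\chi$ such that $|\chi(x)-z|\le8\delta$ for all $(x,z)\in S$.
\end{lemma}

\begin{proof}
Choose $j_0$ with $(3/2)^{j_0}>(j_0+1)^N$ and $l_0$ with $(1+\delta^2/2)^{l_0}>((l_0+1)j_0)^N$. Put $m=3(l_0+1)j_0$.

The closure of $\Lambda$ is the graph of the restriction of some $\chi_1\in\widehat G$ to a closed subgroup $G_1$. Applying $(x,z)\mapsto(x+G_1,z-\chi_1(x))$, we reduce to the case $\Lambda=0$. The hypothesis then says that $(0,z)\in mS$ implies $|z|<\delta$.

Let $\mu$ be a Haar measure. Since $G$ is abelian, $nP$ is covered by $n^N$ translates of $P$. Hence there are $1\le j\le j_0$ and $1\le l\le l_0$ such that $B=jP$ and $A=lB$ satisfy
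\[\mu(B+P)<\tfrac32\mu(B),\qquad\mu(A+B)\le(1+\delta^2/2)\mu(A).\]
Choose a Borel function $h\colon A+B\to\T$ whose graph lies in the open set $(l+1)jS$. By the hypothesis, $|h(x+y)-h(x)-h(y)|<\delta$ whenever this is defined, and $|h(x)-z|<\delta$ for $(x,z)\in S$.

Let $g=e(h)1_A/\sqrt{\mu(A)}$, a unit vector in $L^2(G)$. For $b\in B$, the symmetric difference of $A$ and $A-b$ has measure at most $\delta^2\mu(A)$. So Plancherel's theorem gives
\[\int_{\widehat G}|\chi(b)-h(b)|^2\,|\widehat g(\chi)|^2\,d\chi=\|g(\cdot+b)-e(h(b))g\|_2^2\le2\delta^2.\]
Averaging over $b$, we find a $\chi$ for which the mean of $|\chi-h|^2$ on $B$ is at most $2\delta^2$. The set $B'=\{b\in B\mid|\chi(b)-h(b)|\le3\delta\}$ then has measure greater than $\frac34\mu(B)$. For $x\in P$, the sets $B'$ and $B'+x$ both lie in $B+P$, so they meet. It follows that $|\chi(x)-h(x)|\le7\delta$, which proves the claim.
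\end{proof}

Fix families of pairs for $G$ and $G\times\T$ as in Proposition~\ref{meaning}\,\ref{m4}, closed under finite unions and negation. From now on, pairs are taken from these families. Whenever a compact set lies in an open set, there is a pair between them. A pair is \emph{symmetric} if it has the form $(V\cup-V,K\cup-K)$ with $0\in V$.

We say that $N$ is a \emph{doubling bound} for a symmetric pair $(P,K)$ if there are $N$ pairs $(V_i,K_i)$ with $2K\subseteq\bigcup_iV_i$ and $K_i-K_i\subseteq P$. This is semidecidable, it holds for some $N$, and it implies that $2P$ is covered by $N$ translates of $P$.

From $\chi$ we can enumerate the pairs $(U,M)$ of $G\times\T$ with $\chi\in W_M$. Conversely, such an enumeration yields the complement of $\Gamma_\chi$, and hence $\chi$, since $\T$ is compact. By the argument at the start of Section~\ref{s.classical}, every coded open of $\widehat G$ can therefore be written effectively as a union of the coded opens $W_M$.

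\begin{lemma}\label{test}
Let $U\subseteq G\times\T$ be a coded open and let $E\subseteq\widehat G$. Suppose that every subgroup which misses $U$ lies in the graph of a member of $E$. Then a test for $(W_U,E)$ can be computed from $U$.
\end{lemma}

\begin{proof}
On an open $O=\bigcup_jW_{M_j}$, we search for an $n$ such that every $(y_1,\dots,y_n)\in M_1\times\dots\times M_n$ has an integer linear combination in $U$. This condition is semidecidable.

Suppose that the search succeeds, and let $\chi\notin O$. We can choose each $y_j$ in $M_j\cap\Gamma_\chi$, and so $\Gamma_\chi$ meets $U$. Thus $W_U\subseteq O$. Conversely, suppose that $E\subseteq O$. The subgroup generated by an element of $\prod_jM_j$ then lies in the graph of no member of $E$, so it meets $U$. Since the product is compact, the search succeeds.
\end{proof}

\subsection{The algorithms}

\begin{lemma}\label{dual.lc}
One can compute a certificate that $\widehat G$ is locally compact.
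\end{lemma}

\begin{proof}
By Proposition~\ref{meaning}\,\ref{m3}, it suffices to cover each $W_M$ by opens $W_{M'}$ with tests for $(W_{M'},W_M)$. We list all choices of a rational $0<\delta\le1$, a symmetric pair $(P,K)$ in $G$ with a doubling bound $N$, a symmetric pair $(S,L)$ in $G\times\T$, and a pair $(U,M')$ in $G\times\T$, which satisfy these semidecidable conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the projection of $S$ contains $K$;
\item $mL+J_\delta\subseteq U$, where $m=m(N,\delta)$;
\item for every $(x,z)\in M$ we have $x\in P$, and $|z-z'|>8\delta$ for some $z'$ with $(x,z')\in S$.
\end{enumerate}
Apply Lemma~\ref{kronecker} to $S\cap(P\times\T)$. By (i) and (ii), every subgroup missing $U$ lies in the graph of a character within $8\delta$ of this set. By (iii), that character belongs to $W_M$. Since $W_{M'}\subseteq W_U$, Lemma~\ref{test} gives the required test.

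To see that the listed sets cover $W_M$, let $\chi\in W_M$. Choose $\delta$ with $|z-\chi(x)|>8\delta$ on $M$. Choose $(P,K)$ so that $P$ contains the projection of $M$, and take a doubling bound $N$. The set $Q=\Gamma_\chi\cap(K\times\T)$ is compact and symmetric, and $mQ+J_\delta$ misses the closed set $\Gamma_\chi$. So there is a symmetric pair $(S,L)$ with $Q\subseteq S$ such that $mL+J_\delta$ still misses $\Gamma_\chi$. Finally choose $(U,M')$ between this compact set and the complement of $\Gamma_\chi$. Then (i)--(iii) hold and $\chi\in W_{M'}$.
\end{proof}

\begin{lemma}\label{open.proper}
From a certificate that $f\colon G\to H$ is open, one can compute a certificate that $\widehat f$ is proper.
\end{lemma}

\begin{proof}
From $\chi\in\widehat G$ we compute the open set $U=\{(f(x),z)\mid x\in G,\ z\ne\chi(x)\}$. It contains $J_1$, and $W_U=\widehat f^{-1}(\chi)$. It is invariant under translation by the subgroup $\Lambda_0=\{(f(x),\chi(x))\mid x\in G\}$. So if a subgroup $\Lambda$ misses $U$, then $\Lambda+\Lambda_0$ does too, and by \eqref{ext} it lies in some $\Gamma_\psi$. As $\Lambda_0\subseteq\Gamma_\psi$, we have $\psi\in W_U$. Lemma~\ref{test} now gives the fibre as a compact set, and Proposition~\ref{meaning}\,\ref{m2} applies.
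\end{proof}

\begin{lemma}\label{separate}
From a coded open neighbourhood $V$ of $0$ in $G$, one can compute a compact set $C_V\subseteq\widehat G$ with the following property. If $f\colon G\to H$ is an open homomorphism and $h\in H\setminus f(V)$, then there is a $\psi\in\widehat f^{-1}(C_V)$ with $|\psi(h)|>1$.
\end{lemma}

\begin{proof}
Put $\delta=1/16$. We search for a symmetric pair $(P,K)$ with a doubling bound $N$ such that $2m^2K\subseteq V$, where $m=m(5N,\delta)$. To see that the search ends, recall that $V$ contains a compact subgroup $Z$ such that $G/Z$ is a Lie group. Let $B_r\subseteq G$ be the preimage of the ball of radius $r$ in a flat invariant metric. For small $r$, pairs between $\overline{B_r}$ and $B_{2r}$ have a doubling bound independent of $r$, and $B_r$ shrinks to $Z$.

Let $U=P\times\{w\mid|w|>1/2\}$. By \eqref{ext} and Lemma~\ref{test}, we have a test for $(W_U,\widehat G)$. By Lemma~\ref{dual.lc} we have a family of pairs for $\widehat G$, and we run the test on the union of their open parts. This selects finitely many pairs. The union $C_V$ of their compact parts contains $W_U$.

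Now let $f$ and $h$ be as stated. Put $Q=f(P)$ and $I=\{k\mid1\le k\le m,\ kh\in mQ\}$. Suppose that $I$ generates $\mathbb Z$, and fix $k\in I$. Some sum of fewer than $k$ elements of $I$ is congruent to $1$ modulo $k$, so $1$ is a sum of at most $2m$ elements of $\pm I$. This gives $h\in2m^2Q\subseteq f(V)$, a contradiction. Hence there is a $z\in\T$ with $|z|\ge\sqrt3$ and $kz=0$ for all $k\in I$. Let
\[S=\bigcup_{k\in\{-1,0,1\}}(kh+Q)\times\{w\mid|w-kz|<\delta/m\}.\]
Twice the projection of $S$ is covered by $5N$ translates of $Q$. By the choice of $z$, $(0,w)\in mS$ implies $|w|<\delta$. So Lemma~\ref{kronecker}, with $\Lambda=0$, gives a character $\psi$ of $H$ with $|\psi|\le1/2$ on $Q$ and $|\psi(h)-z|\le1/2$. Then $\psi f\in W_U$ and $|\psi(h)|>1$.
\end{proof}

\begin{lemma}\label{proper.open}
From a certificate that $\widehat f$ is proper, one can compute a certificate that $\eta_Hf$ is open.
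\end{lemma}

\begin{proof}
The map $\widehat f$ is a quotient by a compact subgroup followed by a closed embedding. By classical duality, $f$ is therefore open, and $\eta_H$ is bijective. Given a coded open $O\subseteq G$ and a name of $\xi=\eta_H(h)$, we must semidecide whether $h\in f(O)$.

Call $y\in G$ \emph{good} if there is a pair $(V,K)$ with $0\in V$ and $y+K\subseteq O$ such that
\[|\xi(\psi)-\psi(f(y))|<1\qquad\text{for all $\chi\in C_V$ and $\psi\in\widehat f^{-1}(\chi)$.}\]
This is semidecidable, so the good points form an open set. It contains $O\cap f^{-1}(h)$. Conversely, if $y$ is good, then $h-f(y)\in f(V)$ by Lemma~\ref{separate}, and so $h\in f(O)$. It thus suffices to semidecide whether a good point exists. We cannot search $G$ for one, so we extract candidates from $\xi$.

The set $Y$ of those $\chi$ such that $\xi(\psi)\ne0$ for all $\psi\in\widehat f^{-1}(\chi)$ is semidecidable. Write $Y=\bigcup_jW_{M_j}$, and compute the compact sets $L_j=\{y\mid(y,0)\in M_j\}$. They are nonempty, because the zero character is not in $Y$. Take any $(y_j)\in\prod_jL_j$. A character vanishing on all $y_j$ lies outside $Y$. It therefore equals $\psi f$ for some $\psi$ with $\psi(h)=0$, and so it vanishes on $f^{-1}(h)$. Hence the closed subgroup generated by the $y_j$ contains $f^{-1}(h)$.

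If $h\in f(O)$, it follows that every element of $\prod_jL_j$ has a good integer linear combination. By compactness, there is then an $n$ such that every element of $L_1\times\dots\times L_n$ has one. This last condition is semidecidable. It implies $h\in f(O)$, since the $L_j$ are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pontryagin}]
By Theorem~\ref{forward} and Lemma~\ref{dual.lc}, $\widehat G$ is locally compact in every topos, so $\eta_G$ is defined. Lemma~\ref{proper.open}, applied to the identity, computes the images of opens under $\eta_G$. As $\eta_G$ is classically bijective, these images certify both that it is an embedding and that it is an open surjection. By Theorem~\ref{forward}, it is an isomorphism in every topos. The last claim follows in the same way from Lemmas~\ref{open.proper} and~\ref{proper.open}.
\end{proof}

\begin{corollary}
Let $G$ be a locally compact abelian localic group in a topos.
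\begin{enumerate}
\item $G$ is overt if and only if $\widehat G$ is strongly Hausdorff.
\item $G$ has an open diagonal if and only if $\widehat G$ is compact.
\end{enumerate}
Consequently, in every topos the category of all abelian groups is dual to the category of compact strongly Hausdorff abelian localic groups.
\end{corollary}

\begin{proof}
The diagonal of a group and the inclusion of its zero are pullbacks of each other. So (1) and (2) follow by applying Theorem~\ref{pontryagin} to $G\to0$ and $0\to G$. For the last claim, recall that discrete locales and compact strongly Hausdorff locales are locally compact.
\end{proof}

\end{document}
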